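\documentclass[10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bo}{\bar\omega}
\newcommand{\bO}{\bar\Omega}
\newcommand{\bv}{\bar v}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\mathbf{d}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\title{Nonlinear Stability of the Inviscid Power-Law Vortex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the power-law vortex $\bo(x)=|x|^{-\alpha}$ is a nonlinearly exponentially stable solution of the two-dimensional Euler equations in self-similar coordinates, for every $0<\alpha<2$ and without symmetry or smallness. A relative entropy, whose quadratic part is the weighted $L^2$ norm of Binz and Coiculescu, decays at exactly their linear rate. Up to translations, stability also holds in $L^q$ in the optimal range $q<2/\alpha$, and we identify the basin of attraction in a scale-critical class. In physical coordinates the vortex is, up to a change of frame, the only renormalized solution of sublinear growth with its initial datum.
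\end{abstract}

\section{Introduction}

This article is about the unforced incompressible Euler equations in the plane:
\begin{equation}\label{euler}
\partial_t\omega+v\cdot\nabla\omega=0,\qquad \dv v=0,\qquad \curl v=\omega,\qquad \omega(0)=\omega_0 .
\end{equation}
We write $x^\perp=(-x_2,x_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$, $K(x)=x^\perp/(2\pi|x|^2)$, and
\[
Q(v,\phi)=-\int_{\R^2}v\otimes v:\nabla\nabla^\perp\phi\,dx .
\]
For smooth divergence-free $v$ this equals $\int\omega\,v\cdot\nabla\phi$, but it is defined for all $v\in L^2_\loc$. The weak form of \eqref{euler}, which expresses the momentum equation, is
\begin{equation}\label{weak}
\int_0^T\Big(\int\omega\,\partial_t\phi\,dx+Q(v,\phi)\Big)dt=-\int\omega_0\,\phi(0)\,dx
\qquad\text{for all }\phi\in C_c^\infty([0,T)\times\R^2).
\end{equation}

\subsection{Solutions with Unbounded Vorticity}

Throughout, $0<\alpha<2$ and $1<p<2/\alpha$.

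\begin{defn*}
The space $Y$ consists of the measurable functions $f$ on $\R^2$ for which
\[
\|f\|_Y=\sup_{|E|<\infty}\max\{1,|E|\}^{\frac\alpha2-\frac1p}\,\|f\|_{L^p(E)}<\infty .
\]
\end{defn*}

It contains $L^q$ for $p\le q\le 2/\alpha$, as well as the scale-critical Lorentz space $L^{2/\alpha,\infty}$.

\begin{defn*}
A \emph{solution} on $[0,T]$ with datum $\omega_0\in Y$ is a divergence-free field $v\in L^\infty(0,T;W^{1,p}_\loc)$ that satisfies \eqref{weak} with $\omega=\curl v$ and has the following two properties.
\begin{itemize}
\item[(S)] \emph{Sublinear growth:} $|v(t,x)|\le(1+|x|)(g(t,x)+\varepsilon(x))$, where $g\in L^\infty(0,T;L^1)$ and $\varepsilon$ is bounded and tends to zero at infinity.
\item[(R)] \emph{Renormalization:} if $b\in C^1(\R)$ and $b,b'$ are bounded, then $b(\omega)$ is a weak solution of $\partial_tf+\dv(vf)=0$ with datum $b(\omega_0)$.
\end{itemize}
A \emph{global} solution is a solution on every $[0,T]$. A solution is \emph{symmetric} if $v$ is equivariant under rotation by $2\pi/m$ for some $m\ge2$.
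\end{defn*}

Every $\omega_0\in Y$ has a global solution (Corollary \ref{existence}). Property (R) is automatic if the vorticity is locally square integrable away from the origin (Lemma \ref{automatic}). Some restriction on growth is unavoidable, since $v=t(x_1,-x_2)$ solves \eqref{euler} with zero datum. If $a(t)$ is a Lipschitz path, then the \emph{change of frame}
\begin{equation}\label{frame}
v(t,x+a(t))-\dot a(t),\qquad \omega(t,x+a(t))
\end{equation}
turns a solution into a solution; compare \cite{CK}.

Uniqueness holds for bounded integrable vorticity by Yudovich's theorem \cite{Y}. For unbounded vorticity it fails with a force \cite{V,A}, and recent preprints show that it also fails without one \cite{Ch,Co,HQSZ}. Our theorems therefore concern \emph{all} solutions with a given datum.

\subsection{Self-similar Coordinates and the Relative Entropy}

Let $S_\lambda f(x)=\lambda^\alpha f(\lambda x)$. If $\omega$ solves \eqref{euler}, so does $\omega^\lambda(t)=S_\lambda\omega(\lambda^\alpha t)$. In the coordinates $\xi=t^{-1/\alpha}x$, $\tau=\log t$, $\Omega=t\omega$, the equations read
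\[
\partial_\tau\Omega-\big(1+\tfrac1\alpha\,\xi\cdot\nabla\big)\Omega+V\cdot\nabla\Omega=0,\qquad \dv V=0,\qquad\curl V=\Omega .
\]
We prescribe $\Omega(0)=\Omega_0$. After a shift of physical time, this means
\begin{equation}\label{ss}
\Omega(\tau)=S_\lambda\,\omega(e^\tau-1)=\omega^\lambda(1-e^{-\tau}),\qquad\lambda=e^{\tau/\alpha},
\end{equation}
where $\omega$ is a global solution with $\omega_0=\Omega_0$. The power-law vortex
\[
\bo(x)=\bO(x)=|x|^{-\alpha},\qquad \bv(x)=\tfrac1{2-\alpha}|x|^{-\alpha}x^\perp
\]
is stationary in both systems of coordinates. Any nonzero multiple of it is reduced to this one by a dilation and a reflection. We always write $h=\omega-\bo$ and $u=v-\bv$. A solution is \emph{normalized} if it obeys the Biot--Savart law relative to the vortex:
\[
u=K*h,\qquad h/(1+|x|)\in L^1((0,T)\times\R^2)\quad\text{for each }T .
\]

The monograph \cite{A} asked whether $\bO$ is unstable, in which case it might produce non-uniqueness without a force. Binz and Coiculescu gave a negative answer for the linearized equations. Put $L^2_w=L^2(\R^2,|x|^{2+\alpha}dx)$.

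\begin{thm*}[\cite{BC1}]
If $m\ge2$, or if $m=1$ and $\alpha<2-\sqrt2$, the linearization at $\bO$ generates a quasi-contractive semigroup on the $m$-fold symmetric functions in $L^2_w$, with growth bound $\frac12-\frac2\alpha$.
\end{thm*}

Their sequel \cite{BC2} determines when the maximal linearized operator generates a group on a power-weighted $L^q$ space, $1<q<\infty$. Without a weight, the growth bound in these cases is
\[
c_q=1-\tfrac2{\alpha q}.
\]
The same paper proves that $\bo$ is the only renormalized solution with datum $\bo$ among those with $h\in L^\infty(0,T;L^1\cap L^s)$, where $s\ge1$ and $s>2/(3-\alpha)$. Our subject is the nonlinear evolution of \emph{perturbed} data.

We measure the distance to the vortex by the relative entropy
\[
\cH(\omega)=\int|x|^{2-\alpha}\,\eta(|x|^\alpha\omega)\,dx,\qquad
\eta(s)=\alpha(s-1)+\tfrac{\alpha^2}{2-\alpha}\big(s^{1-2/\alpha}-1\big),
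\]
with $\eta(s)=+\infty$ for $s\le0$. Here $\eta(1)=\eta'(1)=0$ and $\eta''(s)=2s^{-1-2/\alpha}$. Hence $\cH(\bo+\epsilon f)=\epsilon^2\|f\|_{L^2_w}^2+O(\epsilon^3)$ for $f\in C_c(\R^2)$, and $\cH(\omega)\le c^{-1-2/\alpha}\|h\|_{L^2_w}^2$ if $\omega\ge c\bo$ with $0<c\le1$.

For data that change sign or decay slowly we truncate $\cH$. Fix a smooth nonincreasing $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Let $\Phi_R$ be the smooth convex function that vanishes on $(-\infty,0]$ and has
$\Phi_R''(s)=2s^{-1-2/\alpha}\chi(s^{-1/\alpha}/R)$ for $s>0$. Set
\begin{gather*}
\cH_R(\omega)=\int\big(\Phi_R(\omega)-\Phi_R(\bo)-\Phi_R'(\bo)(\omega-\bo)\big)\,dx,\qquad
d_R(\omega)=\big(R^{\alpha-4}\cH_R(\omega)\big)^{1/2},\\
\dd(\omega)=\inf_{a\in\R^2}\ \sup_{R\ge1}\ d_R(\omega(\cdot+a)).
\end{gather*}
The quantity $\dd$ is finite on all of $Y$. By Lemma \ref{bounds}, it controls $\sup_{R\ge1}R^{\alpha-3}\int_{B_R}|x||h|$ after a translation.

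\subsection{Main results}

Our first theorem is the nonlinear counterpart of the theorem of \cite{BC1}. The rate is the same, and there is no restriction on $\alpha$, on the symmetry, or on the size of the perturbation.

\begin{thm}\label{main}
Let $0<\alpha<2$. Every normalized global solution satisfies
\[
\cH(\Omega(\tau))^{1/2}=e^{(\frac12-\frac2\alpha)\tau}\,\cH(\Omega_0)^{1/2}\qquad\text{for all }\tau\ge0 .
\]
If $\cH(\Omega_0)<\infty$, every global solution with datum $\Omega_0$ becomes normalized after a unique change of frame with $a(0)=0$.
\end{thm}

The next theorem is about the unweighted spaces. Its first part needs no sign condition.

\begin{thm}\label{lq}
Let $0<\alpha<2$ and $1<q<2/\alpha$, and take $p=q$. Consider a global solution with $\Omega_0-\bO\in L^q$.
\begin{itemize}
\item[(a)] There are $C,\kappa>0$, depending only on $\alpha$ and $q$, such that
\[
\inf_{a\in\R^2}\|\Omega(\tau,\cdot+a)-\bO\|_{L^q}\le C\big(e^{c_q\tau}\|\Omega_0-\bO\|_{L^q}\big)^\kappa
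\]
for all $\tau\ge0$ at which the quantity in parentheses is at most one. One may take $a=0$ if the solution is symmetric, or if it is normalized and $q<2$.
\item[(b)] If the solution is normalized and $\cH(\Omega_0)<\infty$, then $\|\Omega(\tau)-\bO\|_{L^q}\le C'e^{c_q\tau}$ for all $\tau\ge0$, with $C'$ depending on the datum.
\end{itemize}
\end{thm}

A smooth compactly supported radial perturbation is stationary in physical coordinates, so its $L^q$ norm in self-similar coordinates is a constant times $e^{c_q\tau}$. Thus the bound $q<2/\alpha$ and the rate in (b) are optimal. For $q=2$ that rate is $1-1/\alpha$, the value conjectured for the linear problem in \cite{BC1}. It was established for the linear problem in \cite{BC2}, where symmetry is necessary. None is needed here.

In the critical class we determine the distance to the vortex up to a constant, for every datum and at every time.

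\begin{thm}\label{critical}
Let $0<\alpha<2$ and consider any global solution with datum $\Omega_0\in Y$.
\begin{itemize}
\item[(a)] With $C$ depending only on $\alpha$, $p$ and an upper bound for $\|\Omega_0\|_Y$,
\[
C^{-1}\,\dd(S_{e^{\tau/\alpha}}\Omega_0)\le\dd(\Omega(\tau))\le C\,\dd(S_{e^{\tau/\alpha}}\Omega_0)\le C\,\dd(\Omega_0)\qquad\text{for all }\tau\ge0 .
\]
\item[(b)] Up to translations, $\Omega(\tau)\to\bO$ as $\tau\to\infty$ if and only if $S_\lambda\Omega_0\to\bO$ as $\lambda\to\infty$. This holds both for convergence in $L^1_\loc$ and for convergence in distributions.
\end{itemize}
\end{thm}

In (b) the translations may depend on $\tau$ and on $\lambda$. In particular, every $\Omega_0\in Y$ with $\Omega_0-\bO=o(|\xi|^{-\alpha})$ at infinity is attracted to the vortex. If $\Omega_0-\bO\in L^q$ with $2\le q<2/\alpha$, then (a) and Lemma \ref{bounds} give $\dd(\Omega(\tau))=O(e^{c_q\tau})$, which is the linear rate. Part (a) also applies to the homogeneous data $|\xi|^{-\alpha}(1+f(\theta))$ from which algebraic spirals are constructed \cite{E,SWZ}. If $|f|\le1/2$, every solution with such a datum, self-similar or not, satisfies $\dd(\Omega(\tau))\le C\|f\|_{L^2}$.

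Finally, the integrability hypothesis on $h$ in the uniqueness theorem of \cite{BC2} can be dropped.

\begin{thm}\label{unique}
Let $0<\alpha<2$. Every solution with datum $\bo$ has the form
$v(t,x)=\bv(x-a(t))+\dot a(t)$ for a Lipschitz path $a$ with $a(0)=0$. If it is normalized or symmetric, then $v=\bv$.
\end{thm}

We now compare the method with earlier work. Formally, $\cH$ is a Casimir plus a multiple of the moment of inertia. Such functionals go back to the method of Arnold \cite{Ar}, and have been used for monotone radial vortices in \cite{WP,MP,CL,GS}. For the power law both terms diverge. The uniqueness proof in \cite{BC2} combines conservation of the distribution function with truncated moments of inertia, and we start from the same two ingredients. We estimate the resulting flux by the symmetrization of Delort and Schochet \cite{D,S}, used with radial cutoffs as in the confinement estimates of \cite{ISG}. The new step is that the truncated entropies control their own fluxes. In a frame that moves with the fluid they satisfy a closed system of differential inequalities, indexed by the scale $R$, which requires no decay of the perturbation beyond the critical bound.

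\subsection{Complementary Results in the Weighted Space}

Without symmetry, the maximal linearized operator on the punctured plane generates a group on $L^2_w$ only if $\alpha\le2/3$; for larger $\alpha$ its spectrum is $\mathbb C$ \cite[Theorem 1.1]{BC2}. That operator allows a point force at the origin. When the linearized momentum equation is imposed across the origin, the theorem of \cite{BC1} holds in the whole range.

\begin{thm}\label{linear}
Let $0<\alpha<2$. The linearized Euler equations at $\bo$, in the sense of \eqref{linweak}, have a unique solution in $C(\R;L^2_w)$ for each datum in $L^2_w$, and the solution operators form a unitary group. The corresponding group $\mathcal T(\tau)$ in self-similar coordinates satisfies
$\|\mathcal T(\tau)f\|_{L^2_w}=e^{(\frac12-\frac2\alpha)\tau}\|f\|_{L^2_w}$, and its generator has spectrum $\frac12-\frac2\alpha+i\R$.
\end{thm}

For the nonlinear equations, on the other hand, the entropy in Theorem \ref{main} cannot be replaced by the squared $L^2_w$ norm.

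\begin{prop}\label{inflation}
Let $0<\alpha<2$ and $\epsilon>0$. There is a symmetric global solution with $\Omega_0-\bO\in C_c^\infty$ and $\|\Omega_0-\bO\|_{L^2_w}\le\epsilon$ such that $\|\Omega(\tau)-\bO\|_{L^2_w}\ge1/\epsilon$ for some $\tau\in(0,\epsilon)$.
\end{prop}

We do not know whether $\kappa=1$ is possible in Theorem \ref{lq}(a). We also make no claim about uniqueness for perturbed data, or about weak solutions that violate (R).

\subsection{Outline of the article}

Section \ref{sec:bs} contains the Biot--Savart law on $Y$, the choice of frame, and a compactness lemma. Section \ref{sec:entropy} treats the truncated entropies and their fluxes. In Section \ref{sec:physical} we prove the main estimate and Theorem \ref{unique}. Theorems \ref{main}, \ref{lq} and \ref{critical} follow in Section \ref{sec:ss}. The two appendices contain the proofs of Theorem \ref{linear} and Proposition \ref{inflation}. Constants may depend on $\alpha$, $p$ and the fixed cutoff functions. A constant $C_M$ may also depend on an upper bound $M$ for the $Y$ norm of the vorticity.

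\section{The Biot--Savart Law}\label{sec:bs}

The norm of $Y$ is invariant under measure-preserving bijections, and $\|S_\lambda f\|_Y\le\|f\|_Y$ for $\lambda\ge1$. The inequalities of H\"older and Chebyshev give
\begin{equation}\label{Y}
\int_E|f|\le\max\{1,|E|\}^{1-\frac\alpha2}\|f\|_Y,\qquad
|\{|f|>s\}|\le\max\{1,(\|f\|_Y/s)^{2/\alpha}\}.
\end{equation}
In particular $Y\subset L^p+(L^r\cap L^\infty)$ for every $r>2/\alpha$.

The integral $K*f$ may diverge for $f\in Y$. Fix a radial $\varrho\in C_c^\infty(B_1)$ with $\int\varrho=1$ and put $K_\varrho=K*\varrho$. This field is smooth and odd and equals $K$ outside $B_1$, so $|K_\varrho(y)|\le C|y|/(1+|y|^2)$. Define
\[
\cK f(x)=\int\big(K(x-y)+K_\varrho(y)\big)f(y)\,dy .
\]

\begin{lem}\label{bs}
For $f\in Y$ we have $\dv\cK f=0$, $\curl\cK f=f$ and $\int\varrho\,\cK f=0$. For $R\ge1$,
\begin{equation}\label{cz}
\|\cK f\|_{W^{1,p}(B_R)}\le C(R)\Big(\|f\|_{L^p(B_{2R})}+\int\frac{|f(y)|}{1+|y|^2}dy\Big)\le C'(R)\|f\|_Y .
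\end{equation}
Moreover, $|\cK f|\le g+C\|f\|_Y(1+|x|)^\nu$ with $\|g\|_{L^1}\le C\|f\|_Y$ and a fixed $\nu<1$.
\end{lem}

\begin{proof}
For $|x|\le R$ and $|y|\ge2R$ the kernel is $K(y)-K(y-x)$. It is $O(|x||y|^{-2})$, and its gradient in $x$ is $O(|y|^{-2})$. By \eqref{Y},
\begin{equation}\label{tail}
\int_{|y|>R}|f(y)|\,|y|^{-2}dy\le CR^{-\alpha}\|f\|_Y .
\end{equation}
Applying the Calder\'on--Zygmund theorem to $f1_{B_{2R}}$, we obtain \eqref{cz}. The three identities follow from the definition and the oddness of $K_\varrho$.

For the last claim assume $\|f\|_Y=1$. The function $f1_{\{|f|>1\}}$ is bounded in $L^1$, so its image is bounded in $L^1+L^\infty$. The remainder is bounded in $L^r$ for a fixed $r>\max\{2,2/\alpha\}$, and the $L^{r'}(dy)$ norm of the kernel is at most $C(1+|x|)^{1-2/r}$.
\end{proof}

\subsection{Transport and the Choice of Frame}

We use the following part of the DiPerna--Lions theory \cite[Sections II and III]{DL}.

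\begin{thm}\label{dl}
Let $v\in L^1(0,T;W^{1,1}_\loc)$ be divergence free, with $v/(1+|x|)\in L^1(0,T;L^1)+L^1(0,T;L^\infty)$. There are almost everywhere invertible measure-preserving maps $X_t$ with $X_t(x)=x+\int_0^tv(s,X_s(x))ds$ for almost every $x$. For $f\in L^\infty$, the function $\Lambda_tf=f\circ X_t^{-1}$ is the unique bounded weak solution of the transport equation with velocity $v$ and datum $f$. For $f\in L^r$, $1\le r<\infty$, the map $t\mapsto\Lambda_tf$ is continuous in $L^r$.
\end{thm}

Taking $b=\arctan$, we see that (R) is equivalent to $\omega(t)=\Lambda_t\omega_0$. We use this formula to define $\omega(t)$ at every time. Then $\|\omega(t)\|_Y=\|\omega_0\|_Y$, and for $\phi\in C_c^\infty(\R^2)$ and all $t$,
\begin{equation}\label{weak2}
\int\omega(t)\phi=\int\omega_0\phi+\int_0^tQ(v(s),\phi)\,ds .
\end{equation}
For almost every $t$, the field $v(t)-\cK\omega(t)$ is harmonic and its modulus has mean $o(R)$ over $B_R$. By Liouville's theorem,
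\[
v=\cK\omega+U(t),\qquad U(t)=\int\varrho\,v(t)\,dx .
\]
Likewise $\bv=\cK\bo$. We call a solution \emph{centered} if $U=0$. Symmetric solutions are centered.

The transformation \eqref{frame} preserves solutions. Indeed, one tests the equations with $\phi(t,x-a(t))$ and uses $Q(v-c,\phi)=Q(v,\phi)-\int\omega\,c\cdot\nabla\phi$ for constant $c$. By (S), the field $v*\varrho$ is locally Lipschitz in $x$ and has at most linear growth, uniformly in $t$. Hence
\begin{equation}\label{ode}
\dot a=(v(t)*\varrho)(a)
\end{equation}
has a Lipschitz solution on $[0,T]$ for every $a(0)$. The corresponding change of frame makes the solution centered.

Solutions can also be reversed in time. If $\mathsf P$ is a reflection, then $-\mathsf Pv(T-t,\mathsf Px)$ is a solution with vorticity $\omega(T-t,\mathsf Px)$. This operation fixes $\bv$ and preserves normalized solutions. The functionals $\cH$, $\cH_R$ and $\dd$ are invariant under $\mathsf P$.

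\begin{lem}\label{automatic}
If $v$ satisfies the definition of a solution except possibly for \textup{(R)}, and $\omega\in L^\infty(0,T;L^2_\loc(\R^2\setminus\{0\}))$, then \textup{(R)} holds.
\end{lem}

\begin{proof}
Away from the origin $v\in L^\infty_tW^{1,2}_\loc$, and \eqref{weak} is the transport equation for $\omega$. The commutator lemma of \cite[Section II]{DL} gives (R) for test functions supported away from $x=0$. Cutting off an arbitrary test function in $B_\delta$ produces an error of at most
$C\delta^2+C\delta^{-1}\int_0^T\!\int_{B_\delta}|v|\le C\delta^2+C\int_0^T\|v\|_{L^2(B_\delta)}dt$, which tends to zero.
\end{proof}

\subsection{Compactness and Existence}

\begin{lem}\label{compact}
Let $v_n$ be centered solutions on $[0,T]$ whose data are bounded in $Y$ and converge to $\omega_0$ in distributions. Along a subsequence, $\omega_n(t)\to\omega(t)$ in distributions for every $t$, where $\omega$ is a centered solution with datum $\omega_0$. If the data converge in $L^1_\loc$, then so does $\omega_n(t)$.
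\end{lem}

\begin{proof}
By \eqref{cz}, $v_n=\cK\omega_n$ is bounded in $L^\infty_tW^{1,p}_\loc$, hence in $L^\infty_tL^2_\loc$. By \eqref{weak2}, the functions $t\mapsto\int\omega_n(t)\phi$ are uniformly Lipschitz. Thus a subsequence satisfies $\omega_n(t)\rightharpoonup\omega(t)$ in $L^p_\loc$ for every $t$, with $\omega(t)$ bounded in $Y$. By \eqref{tail} and the compact embedding $W^{1,p}_\loc\subset L^2_\loc$, we have $v_n(t)\to v(t):=\cK\omega(t)$ in $L^2_\loc$, boundedly in $t$. So $v$ satisfies \eqref{weak}, and it satisfies (S) by Lemma \ref{bs}.

Let $X_{n,t},\Lambda_{n,t}$ and $X_t,\Lambda_t$ belong to $v_n$ and $v$. For $f\in C_c$, every weak-$*$ limit of $\Lambda_{n,t}f$ solves the transport equation with velocity $v$, and so equals $\Lambda_tf$. The integrated form of that equation gives weak convergence at each $t$. Hence the unitary operators $\Lambda_{n,t}$ on $L^2$ converge weakly to the unitary operator $\Lambda_t$, and their adjoints converge strongly. Thus $\phi\circ X_{n,t}\to\phi\circ X_t$ in $L^2$ for $\phi\in C_c^\infty$. These functions are uniformly bounded and vanish outside sets of bounded measure, so they converge in $L^1\cap L^{p'}$ too.

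It follows that if $f_n\to f$ in distributions and $f_n$ is bounded in $L^p+L^\infty$, then
\[
\int(\Lambda_{n,t}f_n)\,\phi=\int f_n\,(\phi\circ X_{n,t})\longrightarrow\int(\Lambda_tf)\,\phi .
\]
With $f_n=\omega_n(0)$ this gives $\omega(t)=\Lambda_t\omega_0$, which is (R). If the data converge in $L^1_\loc$, take also $f_n=\arctan\omega_n(0)$ and its square. This shows that $\arctan\omega_n(t)\to\arctan\omega(t)$ in $L^2_\loc$. The bound in $L^p_\loc$ then gives $\omega_n(t)\to\omega(t)$ in $L^1_\loc$.
\end{proof}

\begin{cor}\label{existence}
Every $\omega_0\in Y$ has a centered global solution. If $\omega_0$ is $m$-fold symmetric, $m\ge2$, the solution can be chosen symmetric.
\end{cor}

\begin{proof}
Radial cutoff and mollification do not increase the $Y$ norm. The resulting data have classical global solutions. Center these, and apply Lemma \ref{compact} with a diagonal argument in $T$.
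\end{proof}

\section{The Truncated Entropies}\label{sec:entropy}

Put $\chi_R(x)=\chi(|x|/R)$ and
\[
\phi_R(x)=2\alpha\int_{|x|}^\infty s\,\chi(s/R)\,ds,\qquad I(R)=\int_{B_R}|x|\,|h|\,dx .
\]
Then $\phi_R\in C_c^\infty(\R^2)$ and $\nabla\phi_R=-2\alpha\chi_Rx$. A change of variables shows that $\Phi_R'(\bo)=\phi_R$. The function $\Phi_R$ is Lipschitz and vanishes for $s\le(2R)^{-\alpha}$, so $\Phi_R(\omega)\in L^1$ for $\omega\in Y$ by \eqref{Y}. Therefore
\begin{equation}\label{split}
\cH_R(\omega)=\int\Phi_R(\omega)-\int\Phi_R(\bo)-\int\phi_R\,h .
\end{equation}

\subsection{Coercivity}

\begin{lem}\label{bounds}
Let $\|\omega\|_Y\le M$.
\begin{itemize}
\item[(i)] $\cH_R(\omega)$ increases to $\cH(\omega)$ as $R\to\infty$. Also $d_R(S_\lambda\omega)=d_{\lambda R}(\omega)$ and $\cH(S_\lambda\omega)=\lambda^{\alpha-4}\cH(\omega)$.
\item[(ii)] We have $\displaystyle\cH_R(\omega)\ge c\int_{B_{R/2}}\frac{|x|^2h^2}{\bo+|h|}\,dx$, and $I(R)\le C_MR^{3-\alpha}d_{2R}(\omega)$ for $R\ge1$.
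\item[(iii)] We have $d_R(\omega)\le C_M$ for $R\ge1$. If $1\le q<\infty$ and $\|h\|_{L^q}\le1$, then $\cH_1(\omega)\le C(q)\|h\|_{L^q}^{\min\{q,2\}}$.
\end{itemize}
\end{lem}

\begin{proof}
The integrand of $\cH_R$ is $e_R=\int_{\bo}^\omega(\omega-s)\Phi_R''(s)\,ds\ge0$. As $R\to\infty$, $\Phi_R''(s)$ increases to $2s^{-1-2/\alpha}1_{\{s>0\}}$, so $e_R$ increases to $|x|^{2-\alpha}\eta(|x|^\alpha\omega)$. A change of variables gives $\cH_R(S_\lambda\omega)=\lambda^{\alpha-4}\cH_{\lambda R}(\omega)$. This proves (i).

Let $|x|\le R/2$ and $c_0=1-2^{-\alpha}$. If $|s-\bo(x)|\le c_0\bo(x)$, then $R^{-\alpha}\le s\le2\bo(x)$, and so $\Phi_R''(s)\ge c|x|^{2+\alpha}$. Hence
\[
e_R\ge c|x|^{2+\alpha}|h|\min\{|h|,c_0\bo\}\ge c'\frac{|x|^2h^2}{\bo+|h|}.
\]
By the Cauchy--Schwarz inequality and \eqref{Y},
$I(R)^2\le C\cH_{2R}\int_{B_R}(\bo+|h|)\le C_MR^{2-\alpha}\cH_{2R}$ for $R\ge1$. This proves (ii).

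Since $\Phi_1'$ and $\Phi_1''$ are bounded, $e_1\le C\min\{|h|,h^2\}$. Outside $B_4$, $e_1$ vanishes unless $h>c_1:=2^{-\alpha}-4^{-\alpha}$. Thus
\[
\cH_1(\omega)\le C\int_{B_4}\min\{|h|,h^2\}+C\int_{\{|h|>c_1\}}|h| .
\]
This gives the $L^q$ bound. By \eqref{Y} it also gives $\cH_1(\omega)\le C_M$, and we apply this to $S_R\omega$.
\end{proof}

\subsection{The Flux}

The flux of $\cH_R$ is quadratic in $h$, and it can be bounded by $L^1$ norms with a weight that vanishes at the origin. These are the norms that the entropy controls.

\begin{lem}\label{flux}
For $\omega\in Y$ and $R\ge1$,
\[
|Q(\cK\omega,\phi_R)|\le C\,I(4R)\sum_{j\ge0}4^{-j}\min\{1,2^{-j}R\}\,I(2^j).
\]
\end{lem}

\begin{proof}
Write $v=\cK\omega=\bv+u$, where $u=\cK h$. Since $\nabla^\perp\phi_R=-2\alpha\chi_Rx^\perp$,
\[
Q(v,\phi_R)=2\alpha\int(v\cdot\nabla\chi_R)(v\cdot x^\perp)\,dx .
\]
We have $\bv\cdot\nabla\chi_R=0$. Also $(\bv\cdot x^\perp)\nabla\chi_R$ is the gradient of a smooth compactly supported function, and $\dv u=0$. Therefore $Q(v,\phi_R)=Q(u,\phi_R)$. We claim that
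\begin{equation}\label{flux2}
|Q(\cK h,\phi_R)|\le C\,I(4R)\int\frac{|y|}{1+|y|^2}\,\frac{R}{R+|y|}\,|h(y)|\,dy .
\end{equation}
The lemma follows from this by a dyadic decomposition.

By \eqref{cz}, both sides of \eqref{flux2} are continuous for the norm $\|h\|_{L^p(B_{4R})}+\int|h|/(1+|y|^2)$. So we may assume $h\in C_c^\infty$. Then
\[
Q(\cK h,\phi_R)=-2\alpha\iint\chi_R(x)\,x\cdot\big(K(x-y)+K_\varrho(y)\big)h(x)h(y)\,dx\,dy .
\]
In the region $|y|\ge4R$ we use $|K(x-y)+K_\varrho(y)|\le CR|y|^{-2}$. In the region $|y|<4R$ the term with $K_\varrho$ is estimated by $|K_\varrho(y)|\le C|y|/(1+|y|^2)$. Both contributions satisfy \eqref{flux2}.

It remains to treat the term with $K(x-y)$ on $B_{4R}\times B_{4R}$. The function $x\cdot K(x-y)=-x\cdot y^\perp/(2\pi|x-y|^2)$ is antisymmetric in $(x,y)$. Hence we may replace $\chi_R(x)$ by $\frac12(\chi_R(x)-\chi_R(y))$. This difference is at most $C|x-y|/R$ and vanishes unless $\max\{|x|,|y|\}\ge R$. Moreover $|x\cdot y^\perp|\le\min\{|x|,|y|\}\,|x-y|$. The symmetrized kernel is therefore bounded by $C|x||y|/R^2$, and the term is at most $CR^{-2}I(4R)^2$. Since $1+|y|^2\le17R^2$ on $B_{4R}$, this satisfies \eqref{flux2} as well.
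\end{proof}

\section{Stability of the Power-Law Vortex in Physical Coordinates}\label{sec:physical}

\subsection{The Main Estimate}

\begin{prop}\label{gronwall}
Let $\omega$ be a centered solution on $[0,T]$ with $\|\omega_0\|_Y\le M$, and let $0\le\sigma\le1$. Then
\[
\sup_{R\ge1}R^\sigma d_R(\omega(t))\le e^{C_Mt}\,\sup_{R\ge1}R^\sigma d_R(\omega_0)\qquad\text{for all }t\in[0,T].
\]
\end{prop}

\begin{proof}
The first integral in \eqref{split} is constant in time, because $\omega(t)=\Lambda_t\omega_0$. By \eqref{weak2},
\[
\cH_R(\omega(t))-\cH_R(\omega_0)=-\int_0^tQ(\cK\omega(s),\phi_R)\,ds .
\]
Write $d_R(t)=d_R(\omega(t))$. Lemmas \ref{flux} and \ref{bounds}(ii) give, for $R\ge1$,
\begin{equation}\label{system}
|d_R(t)^2-d_R(0)^2|\le C_M\int_0^td_{8R}(s)\sum_{j\ge0}2^{-j\alpha}\min\Big\{1,\frac{2^j}R\Big\}\,d_{2^{j+1}}(s)\,ds .
\end{equation}
Fix $L\ge1$, and set $\mu(R)=\min\{R,L\}^\sigma$ and $N(t)=\sup_{R\ge1}\mu(R)d_R(t)$. The function $N$ is lower semicontinuous, and it is bounded by Lemma \ref{bounds}(iii). The weight $\mu$ is nondecreasing and satisfies $\mu(R)\min\{1,r/R\}\le\mu(r)$ for all $r,R\ge1$. Multiplying \eqref{system} by $\mu(R)^2$, we obtain
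\[
N(t)^2\le N(0)^2+C_M\sum_{j\ge0}2^{-j\alpha}\int_0^tN(s)^2\,ds .
\]
The constant is independent of $L$. Apply Gr\"onwall's inequality and let $L\to\infty$.
\end{proof}

\subsection{Normalized Solutions}

Suppose that $f/(1+|x|)\in L^1$. The mean of $|K*f|$ over $B_R$ is at most $C\int|f(y)|/(R+|y|)\,dy$, which tends to zero. The function $k_a=\bo(\cdot+a)-\bo$ is $O(|x|^{-1-\alpha})$ at infinity, so Liouville's theorem gives $K*k_a=\bv(\cdot+a)-\bv$. Consequently,
\begin{equation}\label{shift}
\text{if }u=K*h+U_\infty(t),\text{ then after \eqref{frame} we have }u=K*h+U_\infty(t)-\dot a(t).
\end{equation}
In particular, at most one change of frame with $a(0)=0$ makes a given solution normalized.

\begin{lem}\label{normalize}
In the setting of Proposition \ref{gronwall}, suppose that $\sigma>1-\alpha$ and that $\delta=\sup_{R\ge1}R^\sigma d_R(\omega_0)$ is finite. Then the solution becomes normalized after a change of frame with $a(0)=0$ and $|\dot a|\le C(M,T,\sigma)\,\delta$.
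\end{lem}

\begin{proof}
By Proposition \ref{gronwall} and Lemma \ref{bounds}(ii),
\[
\int\frac{|y|\,|h(t,y)|}{1+|y|^2}\,dy\le C\sum_{j\ge0}4^{-j}I(2^j)\le C(M,T)\,\delta\sum_{j\ge0}2^{j(1-\alpha-\sigma)} .
\]
Thus $h/(1+|x|)$ is bounded in $L^1$, and $u=\cK h=K*h+U_\infty$ with $U_\infty=\int K_\varrho h$ and $|U_\infty|\le C(M,T,\sigma)\delta$. Take $\dot a=U_\infty$ in \eqref{shift}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
Center the solution, with $a(0)=0$. In the new frame, Proposition \ref{gronwall} gives $\cH_R(\omega(t))=0$ for all $R\ge1$. By Lemma \ref{bounds}(ii), $\omega=\bo$, and so $v=\cK\bo=\bv$. Undoing the change of frame gives the stated form. A symmetric solution is already centered. If the solution is normalized, then $\dot a=0$ by \eqref{shift}.
\end{proof}

\subsection{Conservation of the Entropy}

\begin{prop}\label{conserved}
Every normalized solution satisfies $\cH(\omega(t))=\cH(\omega_0)$ in $[0,\infty]$.
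\end{prop}

\begin{proof}
By time reversal it suffices to prove $\cH(\omega(t))\le\cH(\omega_0)$. Let $M=\|\omega_0\|_Y$. For $\lambda\ge1$ let $\varrho_\lambda=\lambda^{-2}\varrho(\cdot/\lambda)$, and let $a_\lambda$ solve \eqref{ode} with $\varrho_\lambda$ in place of $\varrho$ and $a_\lambda(0)=0$. Changing frame by $a_\lambda$ and then rescaling by $\lambda$ produces a centered solution, whose $Y$ norm is at most $M$. Proposition \ref{gronwall} with $\sigma=0$ yields
\[
d_\lambda\big(\omega(t,\cdot+a_\lambda(t))\big)\le e^{C_Mt\lambda^{-\alpha}}\sup_{R\ge\lambda}d_R(\omega_0)\le e^{C_Mt\lambda^{-\alpha}}\big(\lambda^{\alpha-4}\cH(\omega_0)\big)^{1/2}.
\]
Since $\cH_R$ increases with $R$, it follows that
\begin{equation}\label{almost}
\cH_R\big(\omega(t,\cdot+a_\lambda(t))\big)\le e^{2C_Mt\lambda^{-\alpha}}\cH(\omega_0)\qquad\text{for }R\le\lambda .
\end{equation}

We claim that $a_\lambda\to0$. We have $v*\varrho_\lambda=\bv*\varrho_\lambda+(K*\varrho_\lambda)*h$. The vector $(\bv*\varrho_\lambda)(a)$ is orthogonal to $a$, and $|K*\varrho_\lambda(z)|\le C/(\lambda+|z|)$. Hence, as long as $|a_\lambda|\le1$,
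\[
|a_\lambda(t)|\le C\int_0^T\!\!\int\frac{|h(s,y)|}{\lambda+|y|}\,dy\,ds .
\]
The right side tends to zero by dominated convergence, and the claim follows by continuity in $t$.

By \eqref{split}, $\cH_R(\omega(t,\cdot+a))$ is continuous in $a$. Let $\lambda\to\infty$ in \eqref{almost}, and then $R\to\infty$.
\end{proof}

\section{Stability of the Power-Law Vortex in Self-Similar Coordinates}\label{sec:ss}

\subsection{Decay of the Entropy}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{ss}, Lemma \ref{bounds}(i) and Proposition \ref{conserved},
\[
\cH(\Omega(\tau))=e^{(1-4/\alpha)\tau}\cH(\omega(e^\tau-1))=e^{(1-4/\alpha)\tau}\cH(\Omega_0).
\]
If $\cH(\Omega_0)<\infty$, then $d_R(\Omega_0)\le R^{-1}\cH(\Omega_0)^{1/2}$ for $R\ge1$. Center the solution with $a(0)=0$, and apply Lemma \ref{normalize} with $\sigma=1$. The frame is unique by \eqref{shift}.
\end{proof}

\subsection{The Critical Class and the Basin of Attraction}

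\begin{proof}[Proof of Theorem \ref{critical}]
Let $M=\|\Omega_0\|_Y$. For $\lambda\ge1$, the solution $\omega^\lambda$ has datum $S_\lambda\Omega_0$, whose $Y$ norm is at most $M$.

(a) Center $\omega^\lambda$ with an arbitrary $a(0)$, apply Proposition \ref{gronwall} with $\sigma=0$, and take the infimum over $a(0)$. This gives $\dd(\omega^\lambda(t))\le e^{C_M}\dd(S_\lambda\Omega_0)$ for $t\le1$. Time reversal gives the same inequality with the two distances interchanged. By \eqref{ss}, these are the first two inequalities. The third follows from $d_R(S_\lambda f)=d_{\lambda R}(f)$.

(b) Choose $\lambda^\alpha=e^\tau-1$. Then $\Omega(\tau)=S_\mu\omega^\lambda(1)$ with $\mu\to1$ as $\tau\to\infty$. So it suffices to show that, up to translations, $\omega^\lambda(0)\to\bo$ if and only if $\omega^\lambda(1)\to\bo$.

Suppose that $\omega^\lambda(0,\cdot+b_\lambda)\to\bo$. Center $\omega^\lambda$ by a path $a_\lambda$ with $a_\lambda(0)=b_\lambda$. By Lemma \ref{compact}, every sequence $\lambda_n\to\infty$ has a subsequence along which these solutions converge at each time, in the topology under consideration, to a centered solution with datum $\bo$. By Proposition \ref{gronwall} this limit is $\bo$. Hence $\omega^\lambda(1,\cdot+a_\lambda(1))\to\bo$. The converse follows by time reversal.
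\end{proof}

\subsection{The Unweighted Lebesgue Spaces}

\begin{proof}[Proof of Theorem \ref{lq}\textup{(a)}]
We have $\|S_\lambda f\|_{L^q}=\lambda^{\alpha-2/q}\|f\|_{L^q}$. By \eqref{ss}, it therefore suffices to consider a solution on $[0,1]$ with $0<\epsilon:=\|h_0\|_{L^q}\le1$, and to show that in a suitable frame
\begin{equation}\label{goal}
\sup_{t\le1}\|h(t)\|_{L^q}\le C\epsilon^\kappa .
\end{equation}
The case $\epsilon=0$ is Theorem \ref{unique}. Below, $C$ and $\kappa>0$ depend only on $\alpha$ and $q$, and $\kappa$ may decrease finitely many times. Note that $\|\omega_0\|_Y\le C$.

\smallskip
\emph{Step 1: the frame.} Center the solution with $a(0)=0$. By Lemma \ref{bounds}(iii), applied to $S_R\omega_0$,
\[
d_R(\omega_0)^2\le C(\epsilon R^{\alpha-2/q})^{\min\{q,2\}}\qquad\text{for }R\ge1 .
\]
Proposition \ref{gronwall} and Lemma \ref{bounds}(ii) then give $I(R)\le CR^3\epsilon^\kappa$ for $t\le1$. Since $\|h\|_{L^q(B_1)}\le C$, we have $\|h\|_{L^1(B_R)}\le C\delta^{2-2/q}+\delta^{-1}I(R)$ for $\delta\le1$. Choosing for $\delta$ a small power of $\epsilon$, we get
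\begin{equation}\label{local}
\|h(t)\|_{L^1(B_R)}\le CR^3\epsilon^\kappa\qquad\text{for }R\ge1,\ t\le1 .
\end{equation}

If $q\ge2$ we keep this frame. If $q<2$, we apply Lemma \ref{normalize} with $\sigma=1-\alpha q/2>1-\alpha$, and pass to the normalized frame, for which $|a|+|\dot a|\le C\epsilon^\kappa$. The bound \eqref{local} persists, because $\|k_a\|_{L^1(B_R)}\le CR|a|^\kappa$ for bounded $a$. In the new frame $U=(v*\varrho)(a)-\dot a$, where $v$ is the centered velocity. The field $v*\varrho$ vanishes at the origin and is locally Lipschitz by \eqref{cz}. So in both cases
\begin{equation}\label{drift}
u=\cK h+U,\qquad|U|\le C\epsilon^\kappa,\qquad\text{and }u=K*h\text{ if }q<2 .
\end{equation}
For a symmetric solution, neither change of frame does anything. For a normalized solution with $q<2$, the two changes cancel by \eqref{shift}. This accounts for the assertion about $a=0$.

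\smallskip
\emph{Step 2: the core.} Let $g_R=\min\{\bo,R^{-\alpha}\}$ and $G_R=(\bo-R^{-\alpha})_+$. Then
\begin{equation}\label{three}
h(t)=\Lambda_th_0+(\Lambda_tG_R-G_R)+(\Lambda_tg_R-g_R).
\end{equation}
The functions $G_R$ and $\Lambda_tG_R$ have the same integral. The positive part of $G_R-\Lambda_tG_R$ is supported in $B_R$ and is at most $|\Lambda_t\bo-\bo|=|h-\Lambda_th_0|$. So \eqref{local} gives $\|\Lambda_tG_R-G_R\|_{L^1}\le CR^3\epsilon^\kappa$. For a fixed $q_1\in(q,2/\alpha)$ we have $\|G_R\|_{L^{q_1}}\le CR^2$. By interpolation,
\begin{equation}\label{core}
\|\Lambda_tG_R-G_R\|_{L^q}\le CR^3\epsilon^\kappa .
\end{equation}
Set $m(s)=\sup_{t\le1}\|h(t)\|_{L^q+L^s}$. Since $\|g_R\|_{L^{4/\alpha}}=CR^{-\alpha/2}$, the choice $R=\epsilon^{-\kappa/6}$ in \eqref{three} shows that $m(4/\alpha)\le C\epsilon^\kappa$.

\smallskip
\emph{Step 3: lowering the exponent.} We claim that
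\begin{equation}\label{step}
m(r)\le C(r,s)\big(\epsilon^\kappa+m(s)\big)\qquad\text{if }q\le r\le s\le\tfrac4\alpha\ \text{ and }\ \tfrac1r\le\tfrac1s+\tfrac\alpha4 .
\end{equation}
Finitely many applications of \eqref{step} lead from $s=4/\alpha$ to $r=q$, which proves \eqref{goal}.

Take $R=1$ in \eqref{three}. The first two terms are at most $C\epsilon^\kappa$ in $L^q$ by \eqref{core}. For the third, $\bv\cdot\nabla g_1=0$ gives
\[
g_1\circ X_t-g_1=\int_0^t(u\cdot\nabla g_1)(t',X_{t'})\,dt' .
\]
The maps $X_t$ preserve measure, and $|\nabla g_1|\le\alpha|x|^{-1-\alpha}1_{\{|x|>1\}}$. So it is enough to estimate $|x|^{-1-\alpha}u$ in $L^q+L^r$ on $\{|x|>1\}$.

Write $\cK_sf=K*f$ if $s<2$, and $\cK_sf=\cK f$ if $s\ge2$. For $R\ge1$,
\begin{equation}\label{young}
\|\cK_sf\|_{L^s(B_R)}\le C(s)R\log(2R)\|f\|_{L^s}.
\end{equation}
Indeed, Young's inequality bounds $K*(f1_{B_{2R}})$ in $L^s(B_R)$ by $CR\|f\|_{L^s}$. H\"older's inequality bounds the remaining terms pointwise on $B_R$ by $CR^{1-2/s}\log(2R)\|f\|_{L^s}$.

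At a fixed time, write $h=f_1+f_2$ with $\|f_1\|_{L^q}+\|f_2\|_{L^s}\le2m(s)$. By \eqref{drift},
\[
u=\cK_qf_1+\cK_sf_2+c,\qquad|c|\le C\big(\epsilon^\kappa+m(s)\big),
\]
where the constant vector $c$ is zero if $s<2$. Here we used that $K_\varrho\in L^{q'}$ when $q<2$. By \eqref{young} and H\"older's inequality,
\[
\big\||x|^{-1-\alpha}\cK_sf_2\big\|_{L^r(R<|x|<2R)}\le CR^{-\alpha+\frac2r-\frac2s}\log(4R)\|f_2\|_{L^s}\le CR^{-\alpha/2}\log(4R)\|f_2\|_{L^s}.
\]
This is summable over dyadic $R\ge1$. The same computation bounds the term with $f_1$ in $L^q$. Finally, if $s\ge2$, then $\frac1r\le\frac12+\frac\alpha4<\frac{1+\alpha}2$, so $|x|^{-1-\alpha}\in L^r(\{|x|>1\})$. This handles $c$ and proves \eqref{step}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lq}\textup{(b)}]
By scaling, we must show that $\|h(t)\|_{L^q}$ is bounded for $t\ge0$. The measure of $E_t=B_1\cup\{|\omega(t)|>2\}$ is bounded independently of $t$. Since $h=\Lambda_th_0+\Lambda_t\bo-\bo$ and $q<2/\alpha$, the norm $\|h(t)\|_{L^q(E_t)}$ is bounded.

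Outside $E_t$ we have $|h|\le3$, so it suffices to bound $\int_{|x|>1}|h|$. Use Lemma \ref{bounds}(ii) with $R\to\infty$, and treat the sets $\{|h|>\bo\}$ and $\{|h|\le\bo\}$ separately. This gives
\[
\int_{|x|>1}|h(t)|\le C\cH(\omega(t))+C\cH(\omega(t))^{1/2}\Big(\int_{|x|>1}|x|^{-2-\alpha}dx\Big)^{1/2}.
\]
The right side is constant in time by Proposition \ref{conserved}.
\end{proof}

\appendix

\section{The Linearization in the Weighted Space}

Write a complex-valued $h\in L^2_w$ as $\sum_nh_n(r)e^{in\theta}$, and let $\|\cdot\|$ be the norm of $L^2((0,\infty),r^{3+\alpha}dr)$. For $n\ne0$, the stream function of the $n$th mode is
\[
\psi_n(r)=-\frac1{2|n|}\int_0^\infty\min\{r/s,s/r\}^{|n|}h_n(s)\,s\,ds .
\]
Young's inequality in the variable $\log r$ gives
\begin{equation}\label{hardy}
\|r^{-2}\psi_n\|\le\frac{\|h_n\|}{n^2-\alpha^2/4},\qquad
\|r^{-2-\alpha}\psi_n\|\le\frac{\|r^{-\alpha}h_n\|}{n^2-\alpha^2/4}.
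\end{equation}
In the same way, $u=\nabla^\perp\sum_{n\ne0}\psi_ne^{in\theta}$ is a bounded function of $h$ with values in $L^2(|x|^\alpha dx)$. We omit the velocity of the radial mode, which does not contribute to the linearized equations. We say that $h\in C(\R;L^2_w)$ solves these equations if
\begin{equation}\label{linweak}
\frac d{dt}\int h\phi\,dx=-\int(\bv\otimes u+u\otimes\bv):\nabla\nabla^\perp\phi\,dx
\end{equation}
for all $\phi\in C_c^\infty(\R^2)$ that agree with a linear function near the origin. This is the linearization of \eqref{weak2}. For such $\phi$, the two integrals are bounded functionals of $h\in L^2_w$.

\begin{proof}[Proof of Theorem \ref{linear}]
Equation \eqref{linweak} decouples into angular modes, and $h_0$, the radial mode, is constant in time. Put $\beta=1/(2-\alpha)$ and
\[
A_nh_n=r^{-\alpha}\big(h_n+\alpha(2-\alpha)r^{-2}\psi_n\big).
\]

\emph{The modes $|n|\ge2$.} We argue by relative boundedness, as in \cite{BC1}. On these modes the test functions vanish near the origin, and \eqref{linweak} states that $\partial_th_n=-in\beta A_nh_n$ in distributions on $(0,\infty)$. The nonlocal part of $A_n$ is symmetric. By \eqref{hardy}, it is bounded relative to multiplication by $r^{-\alpha}$, with bound at most $1/3$. By the Kato--Rellich theorem, $A_n$ is essentially self-adjoint on $C_c^\infty(0,\infty)$. Hence the weak solutions are exactly the orbits of the unitary group $e^{-in\beta tA_n}$.

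\emph{The modes $n=\pm1$.} That the first mode of a radial vortex can be solved explicitly is classical \cite{SR}. Write $f=h_n$ and
\[
P(r)=\int_0^rs^2f(s)\,ds,\qquad J(r)=\int_r^\infty f(s)\,ds,\qquad
\Pi=\tfrac{2-\alpha}2r^{-\alpha}P-\tfrac\alpha2r^{2-\alpha}J .
\]
Then $|P|\le Cr^{1-\alpha/2}\|f\|$ and $|J|\le Cr^{-1-\alpha/2}\|f\|$. Also $\psi_n=-\frac12(P/r+rJ)$, and differentiation shows that $\Pi'=r^2A_nf$.

The relevant test functions are $\phi=r\zeta(r)e^{-in\theta}$, where $\zeta$ is smooth, constant near zero, and zero for large $r$. So $\zeta'$ is an arbitrary element of $C_c^\infty(0,\infty)$. We have $\int h\phi=-2\pi\int P\zeta'dr$. If $f\in C_c^\infty(0,\infty)$, then $u$ is smooth and $\Pi(0+)=0$. Because $\phi(0)=0$, we may integrate by parts, and the right side of \eqref{linweak} equals
\[
-\int\phi\,(\bv\cdot\nabla h+u\cdot\nabla\bo)\,dx=-2\pi in\beta\int\zeta\,\Pi'\,dr=2\pi in\beta\int\zeta'\,\Pi\,dr .
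\]
By density, the last expression is valid for every $f$. Thus \eqref{linweak} is equivalent to the vanishing of
\[
Z(t)=P(t)-P(0)+in\beta\int_0^t\Pi(t')\,dt' .
\]

Define $Wf=r^{-\alpha}(r^{\alpha-2}P)'=f-(2-\alpha)r^{-3}P$. In the variable $\log r$, acting on $r^{2+\alpha/2}f$, the operator $W$ is the Fourier multiplier $(i\xi-k)/(i\xi+k)$ with $k=1-\alpha/2$. So $W$ is unitary. (For $\alpha\le2/3$ it agrees up to sign with the multiplier that \cite{BC2} uses on this mode.) Since $(r^{\alpha-2}\Pi)'=Wf$,
\[
r^{-\alpha}(r^{\alpha-2}Z(t))'=Wf(t)-Wf(0)+in\beta r^{-\alpha}\int_0^tWf(t')\,dt' .
\]
The bounds on $P$ and $J$ show that $r^{\alpha-2}Z\to0$ as $r\to\infty$. Therefore $Z=0$ if and only if the right side vanishes, that is, if and only if
\[
f(t)=W^{-1}e^{-in\beta tr^{-\alpha}}Wf(0).
\]

\emph{Conclusion.} Summing over the modes, we obtain existence, uniqueness, and a strongly continuous unitary group $G(t)$ on $L^2_w$. Uniqueness and scaling give $S_\lambda G(\lambda^\alpha t)=G(t)S_\lambda$. So by \eqref{ss},
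\[
\mathcal T(\tau)=S_{e^{\tau/\alpha}}G(e^\tau-1)=G(1)\,S_{e^{\tau/\alpha}}\,G(1)^{-1}.
\]
On $L^2_w$, the group $S_{e^{\tau/\alpha}}$ is unitarily equivalent to $e^{(\frac12-\frac2\alpha)\tau}$ times translation by $\tau/\alpha$ in $\log r$. This gives the norm and the spectrum.
\end{proof}

\section{Norm Inflation in the Weighted Space}

\begin{proof}[Proof of Proposition \ref{inflation}]
Iftimie, Sideris and Gamblin \cite[Section 3]{ISG} show that there is $f_0\in C_c^\infty(\R^2)$, odd in each variable, whose classical Euler evolution $f(t)$ satisfies $\int|x_1||f(t)|\,dx\to\infty$. The $L^1$ norm of $f(t)$ and the measure of its support are constant. Hence $\|f(t)\|_{L^2_w}\to\infty$ by the Cauchy--Schwarz inequality. Fix $t_1$ with $\|f(t_1)\|_{L^2_w}>2\epsilon^{-2}\|f_0\|_{L^2_w}$.

Let $\omega_\delta$ be a two-fold symmetric global solution with datum $\delta\bo+f_0$. By Lemma \ref{compact}, along a sequence $\delta\to0$ these converge to a symmetric solution $\omega$ with datum $f_0$. Its vorticity is bounded in $L^1\cap L^\infty$, and its velocity is $\cK\omega=K*\omega$ by symmetry. By Yudovich's theorem, $\omega=f$. By weak lower semicontinuity, for small $\delta$ in the sequence,
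\[
\|\omega_\delta(t_1)-\delta\bo\|_{L^2_w}>2\epsilon^{-2}\|f_0\|_{L^2_w}.
\]

Now consider the solution $\delta^{-1}S_\lambda\omega_\delta(\delta^{-1}\lambda^\alpha t)$, whose datum is $\bo+\delta^{-1}S_\lambda f_0$. Choose $\lambda$ so that $\delta^{-1}\lambda^{\alpha/2-2}\|f_0\|_{L^2_w}=\epsilon$. The perturbation then has norm $\epsilon$ initially, and norm greater than $2/\epsilon$ at time $t=\delta\lambda^{-\alpha}t_1$. As $\delta\to0$ we have $\lambda\to\infty$, so this time tends to zero. The claim follows from \eqref{ss}.
\end{proof}

\end{document}
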